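\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\title{Monopoles on the Quantum Projective Plane:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{su}(3))}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\inner}[1]{\left<#1\right>}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wprod}{\wedge_q}
\newcommand{\de}{\partial}
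\newcommand{\deb}{\bar{\partial}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Andrea and Landi on monopoles over the
quantum projective plane. Anti-selfduality and the value of the curvature follow
together, for all charges, from the commutator $[E_2,F_2]$. The Chern numbers
follow from two telescoping sums. We also recover the spectrum of the gauged
Laplacians and the quantum characteristic classes, and correct two normalizations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The line bundles $\Sigma_N$, $N\in\Z$, over the quantum projective plane $\CP^2_q$
carry monopoles. This is the main result of \cite{DL10a}, and in full it says the
following. The rank and the two Chern numbers of $\Sigma_N$ are $1$, $N$ and
$\frac12N(N+1)$. Its Grassmannian connection is $\Uq$-invariant, and the curvature
is a constant two-form $\Theta_N$ with
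\begin{equation}\label{eq:main}
\ast_H\Theta_N=-\Theta_N\;,\qquad \Theta_N=q^{N-1}[N]\,\Theta_1\;.
\end{equation}
The second equality is proved there for $N\geq0$. This note gives a simpler proof
of these statements.

In \cite{DL10a} the generators of $\Sigma_N$ are normalized by $q$-trinomial
identities and identified with Peter--Weyl elements. This shows that the curvature
is invariant. The invariant two-forms are then classified by harmonic analysis, and
the constant is found by a separate computation. Later work on quantum flag
manifolds also finds the shape of the curvature from covariance
\cite{OSV18,DKOSS19}. For positive line bundles on $\CP^n_q$ the constant is
computed in \cite{KO23} by induction, inside an auxiliary calculus on the quantum
group. The Chern numbers are obtained in \cite{DL10a,DL10b} by expanding series
and letting $q\to0$.

Here the proof rests on two lemmas, both derived from the defining relations. After
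the definitions in Sect.~\ref{se:qqp}, we show in Sect.~\ref{se:top} that passing
from $N$ to $N+1$ changes the Chern numbers by Pascal's rule
(Lemma~\ref{le:pascal}). In Sect.~\ref{se:diff} we differentiate a relation
$a\,\dd b=0$ once more (Lemma~\ref{le:key}). Both equalities in \eqref{eq:main} are
read off from the result in Sect.~\ref{se:asd}. Up to that point no representation
theory of $\Uq$ is used, and no limit in $q$ is taken. The two applications given
in \cite{DL10a}, to gauged Laplacians and to quantum characteristic classes, are
recovered in Sects.~\ref{se:gl} and~\ref{se:qinv}. The general construction of an
equivariant Chern character \cite[Thm.~7.2]{DL10a} is not specific to $\CP^2_q$,
and we neither use nor reprove it.

The classical model for Lemma~\ref{le:key} is the formula giving the curvature of
a symmetric space as a Lie bracket \cite{Nom54}. The preliminary identities
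\eqref{eq:hor} and \eqref{eq:theta} are, for $N\geq0$, already in
\cite[Sect.~6.1]{DL10a}, and the case $N=1$ is worked out in coordinates in
\cite{DL15}. Lemma~\ref{le:pascal} is the counterpart for traces of multiplication
by a line bundle in K-theory, which in \cite{ABL15} is deduced from the index
pairings. Chern numbers over quantum spheres are computed by a recursion on
projections in \cite{DLP25}.

Two normalizations in \cite{DL10a} need correction. Two constants in the wedge
product must be changed for $\dd$ to extend to one-forms (App.~\ref{app}). We leave
these constants free, so that the proof covers both the printed and the corrected
product. Also, the eigenvalues of the Laplacian carry an overall factor $q^N$
(Remark~\ref{re:factor}).

\medskip

\noindent{\bf Notations.}\\
We fix $0<q<1$ and write $[n]:=(q^n-q^{-n})/(q-q^{-1})$. Juxtaposition of rows,
columns and matrices means matrix multiplication, and $\dag$ is the conjugate
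transpose.

\section{The quantum projective plane and its line bundles}\label{se:qqp}

\subsection{The symmetries}~\\
The conventions are those of \cite{DL10a}; the facts in this subsection are
standard \cite{KS97,VS91}. The $*$-algebra $\Uq$ has generators $K_i^{\pm1}$, $E_i$
and $F_i=E_i^*$, for $i=1,2$. The $K_i$ are selfadjoint and commute, and for
$i\neq j$
\begin{gather*}
K_iE_i=qE_iK_i\;,\qquad K_iE_j=q^{-\frac12}E_jK_i\;,\qquad [E_i,F_j]=0\;,\\
[E_i,F_i]=\frac{K_i^2-K_i^{-2}}{q-q^{-1}}\;,\qquad
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\;.
\end{gather*}
The last one is the Serre relation. The $*$-algebra $\A:=\A(\mathrm{SU}_q(3))$ is
generated by the entries of a unitary $3\times3$ matrix $(u^j_k)$. Among its
relations are $u^i_ku^j_k=qu^j_ku^i_k$ for $i<j$. There are commuting actions
\begin{align*}
u^j_k\za K_i&=q^{\frac12(\delta_{i+1,j}-\delta_{i,j})}u^j_k\;,&
u^j_k\za E_i&=\delta_{i+1,j}u^i_k\;,& u^j_k\za F_i&=\delta_{i,j}u^{i+1}_k\;,\\
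K_i\az u^j_k&=q^{\frac12(\delta_{i+1,k}-\delta_{i,k})}u^j_k\;,&
E_i\az u^j_k&=\delta_{i,k}u^j_{i+1}\;,& F_i\az u^j_k&=\delta_{i+1,k}u^j_i\;.
\end{align*}
The $K_i$ act by automorphisms, and
\begin{gather}
(ab)\za X=(a\za X)(b\za K_i)+(a\za K_i^{-1})(b\za X)\;,\qquad X=E_i,F_i\;,
\label{eq:prod}\\
a^*\za K_i=(a\za K_i^{-1})^*\;,\quad a^*\za E_i=-q(a\za F_i)^*\;,\quad
a^*\za F_i=-q^{-1}(a\za E_i)^*\;.\label{eq:star}
\end{gather}
The same rules hold for $\az$. The elements $z_i:=u^3_i$ generate the algebra of
the sphere $S^5_q$, which has the defining relations
\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j)\;,\qquad z_i^*z_j=qz_jz_i^*\quad(i\neq j)\;,\\
[z_i^*,z_i]=(1-q^2)\sum\nolimits_{j<i}z_jz_j^*\;,\qquad
\sum\nolimits_iz_iz_i^*=1\;.
\end{gather*}
They imply $\sum_iq^{6-2i}z_i^*z_i=1$.

Call $a\in\A$ a \emph{singlet} if $a\za K_1=a$ and $a\za E_1=a\za F_1=0$. The
module of sections of the $N$-th line bundle, denoted $\Sigma_{0,N}$ in
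\cite{DL10a}, is
$$
\Sigma_N:=\bigl\{\text{singlets }\eta\;\big|\;\eta\za K_2=q^{N/2}\eta\bigr\}\;.
$$
One has $z_i\in\Sigma_1$, $\Sigma_M\Sigma_N\subset\Sigma_{M+N}$ and
$\Sigma_N^*=\Sigma_{-N}$. The coordinate algebra of $\CP^2_q$ is $\B:=\Sigma_0$. It
is generated by the elements $p_{ij}:=z_i^*z_j$.

\subsection{Frames}\label{se:fr}~\\
A \emph{frame} of degree $N$ is a column $\Psi=(\psi_I)$ with entries in
$\Sigma_{-N}$ and $\Psi^\dag\Psi=1$. If $\Psi$ has $d$ entries, then
$P:=\Psi\Psi^\dag$ is a projection over $\B$. The map $\eta\mapsto\Psi\eta$ is an
isomorphism $\Sigma_N\to P\B^d$ of right modules, with inverse
$v\mapsto\Psi^\dag v$. If $\Psi'$ is another frame of degree $N$, the matrix
$V:=\Psi'\Psi^\dag$ over $\B$ satisfies $V^\dag V=P$ and $VV^\dag=P'$. So for any
trace $\tau$ on $\B$ the number $\tau(\tr\,P)$ depends only on $N$.

A frame is \emph{monomial} if each entry is a multiple of a word of length $|N|$
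in the $z_i^*$, when $N\geq0$, or in the $z_i$, when $N\leq0$. The columns
$(z_i^*)$ and $(q^{3-i}z_i)$ are frames of degrees $1$ and $-1$. The product
$(\psi_I\psi'_J)$ of two frames is a frame, and the degrees add. Hence monomial
frames exist in every degree. Merging proportional entries in the powers of these
two frames gives the monomial frames $\Psi_N$ of \cite[Sect.~3.2]{DL10a}. Their
coefficients will play no role, since our results hold for every monomial frame.

\section{Characteristic classes}\label{se:top}

\subsection{The three traces}~\\
The sphere algebra has the character $\chi_0(z_i)=\delta_{i,3}$, and
representations on $\ell^2(\N)$ and $\ell^2(\N^2)$ given by
\begin{align*}
\chi_1(z_1)\ket{k}&=0\;,&
\chi_2(z_1)\ket{k,l}&=q^{k+l}\ket{k,l}\;,\\
\chi_1(z_2)\ket{k}&=q^k\ket{k}\;,&
\chi_2(z_2)\ket{k,l}&=q^k\sqrt{1-q^{2l+2}}\ket{k,l+1}\;,\\
\chi_1(z_3)\ket{k}&=\sqrt{1-q^{2k+2}}\ket{k+1}\;,&
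\chi_2(z_3)\ket{k,l}&=\sqrt{1-q^{2k+2}}\ket{k+1,l}\;.
\end{align*}
Take a Hilbert space with orthonormal basis $e_{r,k}$, $r,k\in\N$ (in the labels
of \cite{DL10a}, $r=2\ell$ and $k=\ell+m$). Let $\pi_-$ act by $\chi_1$ on the
index $k$. Let $\pi_+$ act by $\chi_2$ on the vectors $e_{r,k}=\ket{k,r-k}$ with
$k\leq r$, and by $\chi_0$ on those with $k>r$.

On each $p_{ij}$ the differences $\chi_1-\chi_0$ and $\pi_+-\pi_-$ are weighted
shifts, with weights $O(q^k)$ and $O(q^{\max(r,k)})$. So they are of trace class on
all of $\B$ and define $1$-summable Fredholm modules. Together with $\chi_0$ they
give three traces on $\B$:
$$
\tau_0:=\chi_0\;,\qquad\tau_1:=\tr\circ(\chi_1-\chi_0)\;,\qquad
\tau_2:=\tr\circ(\pi_+-\pi_-)\;.
$$
Their values on $\tr\,P$ are by definition the rank and the first and second Chern
numbers of a projection $P$.

Put $t:=q^2$, $x:=z_1z_1^*$ and $y:=z_1z_1^*+z_2z_2^*=1-z_3z_3^*$. The pair $(x,y)$
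is diagonal in $\chi_0$, $\chi_1$ and $\chi_2$, with eigenvalues $(0,0)$, $(0,t^k)$
and $(t^{k+l},t^k)$. For a polynomial $f=f(x,y)$ write $f_k:=f(0,t^k)-f(0,0)$. Then
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau_0(f)=f(0,0)\;,\qquad\tau_1(f)=\sum_{k\geq0}f_k\;,\\
\tau_2(f)=\sum_{0\leq k\leq r}\bigl\{f(t^r,t^k)-f(0,t^k)\bigr\}
-\sum_{k\geq0}kf_k\;,
\end{gathered}
\end{equation}
and all the series converge absolutely.

\subsection{Chern numbers of line bundles}~\\
The sphere relations show that $x$ and $y$ commute, that $z_1$ commutes with both,
and that
\begin{gather*}
f(x,y)\,z_2=z_2\,f(tx,y)\;,\qquad f(x,y)\,z_3=z_3\,f(tx,ty)\;,\\
z_1^*z_1=x\;,\qquad z_2^*z_2=y-tx\;,\qquad z_3^*z_3=1-ty\;.
\end{gather*}
Therefore $z_i^*fz_i$ and $z_ifz_i^*$ are again polynomials in $x,y$. Set
$\Phi f:=\sum_iz_i^*fz_i$.

\begin{lemma}\label{le:pascal}
For every polynomial $f$ in $x,y$, and for $j=0,1,2$,
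$$
\tau_j(\Phi f)=\tau_0(f)+\ldots+\tau_j(f)\;.
$$
\end{lemma}

\begin{proof}
We have $\Phi f=xf(x,y)+(y-tx)f(tx,y)+(1-ty)f(tx,ty)$. With $G:=(y-x)f$ and
$H:=(1-y)f$ this reads $\Phi f=f+G'+H'$, where
$$
G':=G(tx,y)-G(x,y)\;,\qquad H':=H(tx,ty)-H(x,y)\;.
$$
We insert $G'$ and $H'$ in \eqref{eq:tau}. Since $G'$ vanishes at $x=0$, we get
$\tau_0(G')=\tau_1(G')=0$. Since $G$ vanishes at $x=y$, the sum over $r$ telescopes
to $\tau_2(G')=\sum_kG(0,t^k)=\tau_1(G)$.

Next, $\tau_0(H')=0$ and $H'_k=H_{k+1}-H_k$. Since $H$ vanishes at $y=1$, we get
$\tau_1(H')=-H_0=\tau_0(f)$. For the same reason the double sum in $\tau_2(H')$
telescopes to zero along each line $r-k=\mathrm{const}$. This leaves
$$
\tau_2(H')=-\sum\nolimits_kk(H_{k+1}-H_k)=\sum\nolimits_{k\geq1}H_k
=\tau_1(H)+\tau_0(f)\;.
$$
Finally $\tau_1(G)+\tau_1(H)=\tau_1(f)$, because $G+H=f$ at $x=0$.
\end{proof}

\begin{thm}\label{th:chern}
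For all $N\in\Z$ the module $\Sigma_N$ has rank $1$, first Chern number $N$ and
second Chern number $\frac12N(N+1)$.
\end{thm}

\begin{proof}
For a monomial frame $(\psi_I)$ of degree $N$, the element
$f:=\tr\,P=\sum_I\psi_I\psi_I^*$ is a polynomial in $x,y$. The frame
$(z_i^*\psi_I)$ has degree $N+1$, and its projection has trace $\Phi f$. By
Sect.~\ref{se:fr} the numbers $n_j(N):=\tau_j(\tr\,P)$ do not depend on the frame,
so
$$
n_j(N+1)=n_0(N)+\ldots+n_j(N)\qquad\text{for all }N\in\Z\;.
$$
At $N=0$ they are $(1,0,0)$. The recursion is invertible, and its solution is
$(1,N,\frac12N(N+1))$.
\end{proof}

\begin{cor}
The classes of $\Sigma_0,\Sigma_{-1},\Sigma_1$ are a basis of $K_0(C(\CP^2_q))$.
The Fredholm modules with characters $\tau_0,\tau_1,\tau_2$ are a basis of
$K^0(C(\CP^2_q))$.
\end{cor}

\begin{proof}
Both groups are isomorphic to $\Z^3$ \cite{HS02,Cun84}. The matrix of pairings is
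triangular with diagonal $(1,-1,1)$, hence invertible over $\Z$.
\end{proof}

\section{The differential calculus}\label{se:diff}

\subsection{Forms of low degree}~\\
We recall the definitions of \cite[Sect.~5]{DL10a} in components. A \emph{doublet}
is an element $v\in\A^2$, and a \emph{triplet} an element $T\in\A^3$, such that
\begin{align*}
v\za K_1&=(q^{\frac12}v_1,q^{-\frac12}v_2)\;,& v\za E_1&=(v_2,0)\;,&
v\za F_1&=(0,v_1)\;,\\
T\za K_1&=(qT_1,T_2,q^{-1}T_3)\;,& T\za E_1&=[2]^{\frac12}(T_2,T_3,0)\;,&
T\za F_1&=[2]^{\frac12}(0,T_1,T_2)\;.
\end{align*}
By \eqref{eq:prod}, two doublets $v,w$ give a singlet and a triplet,
\begin{align*}
\mu_0(v,w)&:=[2]^{-\frac12}(q^{\frac12}v_1w_2-q^{-\frac12}v_2w_1)\;,\\
\mu_1(v,w)&:=\bigl(v_1w_1,\,[2]^{-\frac12}(q^{-\frac12}v_1w_2+q^{\frac12}v_2w_1),\,
v_2w_2\bigr)\;.
\end{align*}
The spaces $\Omega^{1,0}$ and $\Omega^{0,1}$ consist of the doublets on which
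$K_1K_2^2$ acts from the right by $q^{-3/2}$ and $q^{3/2}$ respectively. Their
direct sum is $\Omega^1$. In degree two, $\Omega^{2,0}=\Sigma_{-3}$ and
$\Omega^{0,2}=\Sigma_3$, while $\Omega^{1,1}$ consists of the pairs $(T,b)$ with
$T$ a triplet fixed by $K_1K_2^2$ and $b\in\B$. With the orientation chosen in
\cite{DL10a}, the Hodge star on $\Omega^{1,1}$ is $\ast_H(T,b)=(T,-b)$. Thus the
constant form
$$
\kappa:=(0,1)
$$
is anti-selfdual. The product of two one-forms of the same type is a fixed
multiple of $\mu_0$. For $v$ of type $(1,0)$ and $w$ of type $(0,1)$,
\begin{equation}\label{eq:wedge}
w\wprod v=\bigl(c_1\mu_1(w,v),\,c_2\mu_0(w,v)\bigr)\;,\qquad
v\wprod w=\bigl(-\alpha c_1\mu_1(v,w),\,\beta c_2\mu_0(v,w)\bigr)\;.
\end{equation}
We allow any non-zero real constants $c_1,c_2,\alpha,\beta$. In \cite{DL10a} one has
$(\alpha,\beta)=(q^{s/2},q^{-3s/2})$ with $s=\pm1$. The corrected values are
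$(\alpha,\beta)=(q,q^3)$.

\subsection{The exterior derivatives}~\\
For a singlet $\eta$ let
$$
\de\eta:=-q^{-\frac32}(\eta\za E_2,\,\eta\za E_2E_1)\;,\qquad
\deb\eta:=-(\eta\za F_2F_1,\,\eta\za F_2)\;,\qquad
\dd\eta:=\de\eta\oplus\deb\eta\;.
$$
On $\B$ these are the differentials of \cite{DL10a}. We use the same formul{\ae} on
every $\Sigma_N$, calling $\de\eta$ of type $(1,0)$ and $\deb\eta$ of type $(0,1)$.

Both are doublets. Indeed, $\eta\za E_2$ has $K_1$-eigenvalue $q^{1/2}$ and is
killed by $F_1$. It follows that
$\eta\za E_2E_1F_1=\eta\za E_2[E_1,F_1]=\eta\za E_2$. Also $\eta\za E_2E_1^2=0$,
because the other terms of the Serre relation begin with $E_1$. For $\deb\eta$
exchange the roles of $E$ and $F$.

The action of $E_1$ and $F_1$ commutes with multiplication by singlets. So
\eqref{eq:prod} gives
\begin{equation}\label{eq:leib}
\dd(\xi\eta)=q^{N/2}(\dd\xi)\eta+q^{-M/2}\xi\,\dd\eta\;,\qquad
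\xi\in\Sigma_M\,,\;\eta\in\Sigma_N\;.
\end{equation}

\begin{lemma}\label{le:key}
Let $a$ be a row over $\Sigma_N$ and $b$ a column over $\Sigma_{-N}$, with
$a\,\dd b=0$. Then
$$
\mu_1(\deb a,\de b)-q\,\mu_1(\de a,\deb b)=0\;,\qquad
\mu_0(\deb a,\de b)+q^3\mu_0(\de a,\deb b)=-[2]^{\frac12}[N]\,ab\;.
$$
\end{lemma}

\begin{proof}
Apply $E_2$ to $a(b\za F_2)=0$ and $F_2$ to $a(b\za E_2)=0$. After cancelling a
factor $q^{-N/2}$, the rule \eqref{eq:prod} gives
$$
q\,(a\za E_2)(b\za F_2)+a(b\za F_2E_2)=0\;,\qquad
q^{-1}(a\za F_2)(b\za E_2)+a(b\za E_2F_2)=0\;.
$$
Subtract, and use $b\za[E_2,F_2]=-[N]b$:
\begin{equation}\label{eq:comm}
q\,(\de a)_1(\deb b)_2-q^{-1}(\deb a)_2(\de b)_1=-q^{-\frac32}[N]\,ab\;.
\end{equation}
Let $T$ be the triplet and $S$ the singlet on the left-hand sides of the statement.
By the definition of $\mu_0$ and $\mu_1$, equation \eqref{eq:comm} multiplied by
$q^{3/2}[2]^{1/2}$ is
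$$
S-qT_2=-[2]^{\frac12}[N]\,ab\;.
$$
Hence $T_2$ is a singlet. Applying $F_1$ and $E_1$ to it gives $T_1=T_3=0$, and
then $[2]^{1/2}T_2=T_1\za E_1=0$. So $T=0$, and $S$ has the stated value.
\end{proof}

\section{Monopoles}\label{se:mono}

\subsection{The anti-selfdual connections}\label{se:asd}~\\
Fix a monomial frame $\Psi$ of degree $N$, with projection $P$. We identify
$\eta\otimes\omega\in\Sigma_N\otimes_{\B}\Omega^k$ with the componentwise product
$\eta\omega$. Nothing is lost, since $\eta\otimes\omega=\Psi^\dag\otimes\Psi\eta\omega$.
The Grassmannian connection $P\dd$ and its curvature $P\,\dd P\wprod\dd P$, carried
over to $\Sigma_N$, are
$$
\nabla_N\eta:=\Psi^\dag\dd(\Psi\eta)\;,\qquad
\Theta_N:=\Psi^\dag(\dd P\wprod\dd P)\Psi\;.
$$
The form $\Theta_N$ is the one denoted $\nabla_N^2$ in \cite[Sect.~6.1]{DL10a}.

\begin{thm}\label{th:asd}
For all $N\in\Z$ one has $\nabla_N=q^{N/2}\dd$ on $\Sigma_N$. In particular
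$\nabla_N$ is left $\Uq$-invariant and does not depend on the monomial frame. Its
curvature is the constant anti-selfdual form $\Theta_N=\theta_N\kappa$, where
$$
\theta_N=-[2]^{\frac12}c_2\,q^N[N]\cdot
\begin{cases}q^{-3}\beta&\text{if }N\geq0\;,\\1&\text{if }N\leq0\;.\end{cases}
$$
Thus $\Theta_N=q^{N-1}[N]\,\Theta_1$ for all $N\geq0$, and for all $N\in\Z$ when
$\beta=q^3$.
\end{thm}

\begin{proof}
Since $z_i\za F_2=0$ and $z_i^*\za E_2=0$, we have
\begin{equation}\label{eq:type}
\deb\Psi^\dag=0\,,\;\;\de\Psi=0\quad\text{if }N\geq0\;,\qquad\quad
\de\Psi^\dag=0\,,\;\;\deb\Psi=0\quad\text{if }N\leq0\;.
\end{equation}
Applying \eqref{eq:leib} to $\Psi^\dag\Psi=1$ gives
$(\dd\Psi^\dag)\Psi+\Psi^\dag\dd\Psi=0$. By \eqref{eq:type} the two summands have
different types, so
\begin{equation}\label{eq:hor}
(\dd\Psi^\dag)\Psi=0\;,\qquad\Psi^\dag\dd\Psi=0\;.
\end{equation}
Now \eqref{eq:leib} gives $\nabla_N\eta=q^{N/2}\dd\eta$. This operator is built
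from the right action, so it commutes with the left one. In the same way
$\Psi^\dag\dd P=q^{N/2}\dd\Psi^\dag$ and $(\dd P)\Psi=q^{N/2}\dd\Psi$, whence
\begin{equation}\label{eq:theta}
\Theta_N=q^N\,\dd\Psi^\dag\wprod\dd\Psi\;.
\end{equation}
By \eqref{eq:hor}, Lemma~\ref{le:key} applies to $a=\Psi^\dag$ and $b=\Psi$, with
$ab=1$. By \eqref{eq:type}, only one term survives on the left of each identity:
\begin{align*}
\mu_1(\de\Psi^\dag,\deb\Psi)&=0\;,&
\mu_0(\de\Psi^\dag,\deb\Psi)&=-q^{-3}[2]^{\frac12}[N]&&\text{if }N\geq0\;,\\
\mu_1(\deb\Psi^\dag,\de\Psi)&=0\;,&
\mu_0(\deb\Psi^\dag,\de\Psi)&=-[2]^{\frac12}[N]&&\text{if }N\leq0\;.
\end{align*}
Inserting these values in \eqref{eq:wedge} and \eqref{eq:theta} gives
$\Theta_N=\theta_N\kappa$.
\end{proof}

Theorems~\ref{th:chern} and~\ref{th:asd} together are the result stated in the
introduction. We turn to the applications.

\subsection{Gauged Laplacians}\label{se:gl}~\\
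The Haar state $\varphi$ is faithful on $\A$ and gives the inner product
$\inner{a,b}:=\varphi(a^*b)$. We extend it to forms by summing over the components.
The Laplacian $\Box_N=\nabla_N^\dag\nabla_N$ is determined by
$\inner{\xi,\Box_N\eta}=\inner{\nabla_N\xi,\nabla_N\eta}$ for $\xi,\eta\in\Sigma_N$.

Here we need the standard decomposition into quantum spherical harmonics
\cite{VS91,KS97}. Under the left action, $\Sigma_N$ is the direct sum of one copy
of each irreducible module $V_{m,n}$ with $m,n\in\N$ and $n-m=N$. On the highest
weight vector of $V_{m,n}$, the elements $K_1$ and $K_2$ act by $q^{m/2}$ and
$q^{n/2}$. By the formul{\ae} for $\az$, this vector is $(z_1^*)^mz_3^n$, which is
non-zero since its image under $\chi_2$ is.

\begin{prop}
On $V_{m,n}\subset\Sigma_N$ the Laplacian $\Box_N$ is multiplication by
$$
q^N\bigl\{(1+q^{-3})[m][n+2]+[2][N]\bigr\}\;.
$$
\end{prop}

\begin{proof}
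The invariance of $\varphi$, with \eqref{eq:prod} and \eqref{eq:star}, gives
$\inner{a\za E_i,b}=q^2\inner{a,b\za F_i}$. In particular
$\inner{v_2,w_2}=q^2\inner{v_1,w_1}$ for doublets $v,w$. Therefore
\begin{align}
\inner{\nabla_N\xi,\nabla_N\eta}
&=q^N\bigl\{q^{-3}(1+q^2)\inner{\xi\za E_2,\eta\za E_2}
+(1+q^{-2})\inner{\xi\za F_2,\eta\za F_2}\bigr\}\notag\\
&=q^N[2]\inner{\xi,\,[N]\eta+(1+q^{-3})\,\eta\za F_2E_2}\;.\label{eq:form}
\end{align}
The subspace $\A\za E_1$ is orthogonal to all singlets and is stable under the left
action. Write $\equiv$ for equality modulo this subspace. By \eqref{eq:form} it is
enough to show that $[2]\,\eta\za F_2E_2\equiv[m][n+2]\,\eta$ for the single vector
$\eta=(z_1^*)^mz_3^n$.

Put $g_j:=(u^j_1)^*$, $h_j:=u^j_3$ and $\eta_j:=g_3^{m-1}g_jh_jh_3^{n-1}$, so that
$\eta=g_3^mh_3^n=\eta_3$. When $m=0$ or $n=0$, the terms below with a factor $[m]$
or $[n]$ are simply absent. From $g_3g_2=qg_2g_3$ and $h_2h_3=qh_3h_2$, summing a
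geometric progression, we get
$$
g_3^m\za F_2=-q^{-\frac{m+1}2}[m]\,g_3^{m-1}g_2\;,\qquad
h_3^n\za E_2=q^{-\frac{n-1}2}[n]\,h_2h_3^{n-1}\;.
$$
Since $h_3\za F_2=g_3\za E_2=0$ and $g_2\za E_2=-qg_3$, it follows that
$$
\eta\za F_2E_2=-q^{\frac{n-m-1}2}[m]\,(g_3^{m-1}g_2h_3^n)\za E_2
=[m]\bigl(q^n\eta-q^{-1}[n]\,\eta_2\bigr)\;.
$$
Unitarity of $(u^j_k)$ gives $\eta_1+\eta_2+\eta_3=0$. The identity
$(g_1h_2)\za E_1=q^{-1/2}(g_1h_1-q^2g_2h_2)$ gives $\eta_1\equiv q^2\eta_2$. Hence
$[2]\eta_2\equiv-q^{-1}\eta$, and the claim follows from $q^n[2]+q^{-2}[n]=[n+2]$.
\end{proof}

\begin{rem}\label{re:factor}
The eigenvalues listed in \cite[Sect.~6.2]{DL10a} are the expressions in braces.
They belong to $\dd^\dag\dd=q^{-N}\Box_N$. The factor $q^{N/2}$ in $\nabla_N$ cannot
be dropped, since by \eqref{eq:leib} it is needed for the Leibniz rule of a
connection.
\end{rem}

\section{Quantum characteristic classes}\label{se:qinv}

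These now follow as in \cite[Sect.~7.2]{DL10a}. With $K:=(K_1K_2)^{-4}$, the Haar
state satisfies $\varphi(ab)=\varphi\bigl((K\az b\za K)a\bigr)$
\cite[Chap.~11]{KS97}. Let $R$ be the diagonal matrix defined by $K\az\Psi=R\Psi$.
The classes are the values of $\varphi$, applied componentwise, on
$\tr\bigl(RP(\dd P)^{2k}\bigr)$ for $k=0,1,2$.

Since $\Psi\za K=q^{2N}\Psi$, we have
$\varphi(\tr\,RP)=q^{-2N}\varphi(\Psi^\dag\Psi)=q^{-2N}$. By \eqref{eq:hor},
$P\,\dd P\wprod\dd P=\Psi\Theta_N\Psi^\dag=\theta_N\kappa P$, and the constant form
$\kappa$ commutes with $P$. Hence
$$
\varphi\,\tr\bigl(RP(\dd P)^{2k}\bigr)=q^{-2N}\theta_N^k\,\kappa^k\;.
$$
With $\theta_N=q^{N-1}[N]\theta_1$, in the range given by Theorem~\ref{th:asd}, the
three values are
$$
q^{-2N}\;,\qquad q^{-N-1}[N]\,\Theta_1\;,\qquad
q^{-2}[N]^2\,\Theta_1\wprod\Theta_1\;,
$$
in agreement with \cite{DL10a}. Likewise $\chi_0(\tr\,RP)=q^{2N}$, because $\chi_0$
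kills the words containing an index $1$ or $2$, and $K$ acts by $q^{2N}$ on the
remaining one.

\section{Concluding remarks}

Lemma~\ref{le:key} is used twice. For $ab=1$ it computes the curvature. For $N=0$
it gives the relations between $(1,0)$- and $(0,1)$-forms needed to define $\dd$ on
one-forms. This explains why the value $\beta=q^3$, which is forced by the Leibniz
rule, is also the only one for which \eqref{eq:main} holds for both signs of $N$.

\appendix

\section{The differential of one-forms}\label{app}

The form $\Theta_N$ involves $\dd$ only on $\B$. To read it as the square of
$\nabla_N$ one needs $\dd$ on $\B\,\dd\B$ as well, with $\dd^2=0$ and the graded
Leibniz rule. The only candidate is
\begin{equation}\label{eq:ext}
\dd(a\,\dd b):=\dd a\wprod\dd b\;,
\end{equation}
for a row $a$ and a column $b$ over $\B$. If it is well defined it has both
properties, and the usual identity $(P\dd)^2=P\,\dd P\wprod\dd P$ on $P\B^d$ gives
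$\nabla_N^2\eta=\Theta_N\eta$.

\begin{prop}
The rule \eqref{eq:ext} is well defined if $(\alpha,\beta)=(q,q^3)$. It is not well
defined if $\beta\neq q^3$.
\end{prop}

\begin{proof}
Let $a\,\dd b=0$. By Lemma~\ref{le:key} with $N=0$, the $(1,1)$-part of
$\dd a\wprod\dd b$ is
\begin{equation}\label{eq:obs}
\bigl((q-\alpha)\,c_1\,\mu_1(\de a,\deb b),\;
(\beta-q^3)\,c_2\,\mu_0(\de a,\deb b)\bigr)\;.
\end{equation}
The other two parts always vanish. To see this, put $v=(a\za E_2,a\za E_2E_1)$ and
$w=(b\za E_2,b\za E_2E_1)$. Applying $E_2$ to $aw_1=0$ and $aw_2=0$ gives
$$
q^{-1}v_1w_1=-a(b\za E_2^2)\;,\qquad q^{-\frac12}v_1w_2=-a(b\za E_2E_1E_2)\;.
$$
Apply $E_1$ to the first equation. The Serre relation gives
$b\za E_2^2E_1=[2]\,b\za E_2E_1E_2$, so
$q^{-1}(q^{-1/2}v_1w_2+q^{1/2}v_2w_1)=q^{-1/2}[2]v_1w_2$. This says that
$\mu_0(\de a,\de b)=0$. For $v=-\deb a$ and $w=-\deb b$, applying $F_2$ gives
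instead
$$
q\,v_2w_2=-a(b\za F_2^2)\;,\qquad q^{\frac12}v_2w_1=-a(b\za F_2F_1F_2)\;.
$$
Applying $F_1$ to the first equation yields
$q(q^{-1/2}v_1w_2+q^{1/2}v_2w_1)=q^{1/2}[2]v_2w_1$, that is
$\mu_0(\deb a,\deb b)=0$. This proves the first claim.

For the second claim take the frame $\Psi=(z_i^*)$, so that $P=(p_{ij})$. Write
$\tr_q\,M:=\sum_iq^{6-2i}M_{ii}$; then $\tr_q\,P=1$. By \eqref{eq:leib} and
\eqref{eq:type},
$$
\de P=q^{\frac12}\Psi\,\de\Psi^\dag\;,\qquad
\deb P=q^{\frac12}(\deb\Psi)\Psi^\dag\;.
$$
Hence $P\,\dd P=\de P$ by \eqref{eq:hor}, and
$\mu_0(\de P,\deb P)=-q^{-2}[2]^{1/2}P$ by the proof of Theorem~\ref{th:asd}. Let
$a=(q^{6-2i}p_{ij})$ and $b=(p_{ji})$, both indexed by the pairs $(i,j)$. Then
$$
a\,\dd b=\de\,\tr_q\,P=0\;,\qquad
\mu_0(\de a,\deb b)=-q^{-2}[2]^{\frac12}\neq0\;.
$$
So \eqref{eq:obs} is non-zero unless $\beta=q^3$.
\end{proof}

\begin{rem}
The correction is compatible with associativity in all degrees. Take the product of
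\cite[Prop.~5.1]{DL10a} with $s=-1$, and multiply it on
$\Omega^{i,j}\times\Omega^{i',j'}$ by $q^{3ij'/2}$. This factor is a bicharacter of
the bidegrees, so it preserves associativity, and it gives $(\alpha,\beta)=(q,q^3)$.
On $\Omega^{1,1}\times\Omega^{1,1}$ it is a positive constant, so the selfdual and
anti-selfdual parts of $\Omega^{1,1}$ are unchanged.
\end{rem}

\end{document}
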